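# A Berry–Esseen theorem for read-$r$ families and the exact Gaussian range of incomplete U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a sum of functions of independent variables, each function bounded by one, where every variable enters at most $r$ summands. We prove that $S$ is within Kolmogorov distance $r/\operatorname{sd}(S)$ of a Gaussian, up to logarithmic factors. The dependency graph may be complete, and the number of summands does not enter. For incomplete U-statistics of order $k$ on $r$-equireplicate designs, this gives necessary and sufficient conditions for uniform asymptotic normality, under any degeneracy and any growth of $k$. Under bounded fourth moments the exact condition is $kr^2=o(n)$; Miglioli and Awan required $k^5r^3=o(n)$. For bounded kernels on linear designs, which have minimum variance, it is $kr=o(n)$.

## 1. Introduction

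Let $X_1,\dots,X_n$ be independent. Let $A_1,\dots,A_N\subseteq[n]$, and let $Y_i$ be a real function of $X_{A_i}=(X_v)_{v\in A_i}$. The family $(Y_i)$ is **read-$r$** if every $v$ lies in at most $r$ of the sets $A_i$. It is **linear** if $|A_i\cap A_j|\le1$ for $i\ne j$. Put
$$k=\max_i|A_i|,\qquad S=\sum_iY_i,\qquad \sigma^2=\operatorname{Var}S>0,$$
$$d_K(S)=\sup_z\big|\mathbb P(S-\mathbb ES\le\sigma z)-\Phi(z)\big|.$$

The motivating example is the incomplete U-statistic $U=N^{-1}\sum_ih(X_{A_i})$. Here the data are i.i.d., the kernel $h$ is symmetric with mean $\mu$, and the *design* $\{A_i\}$ consists of distinct $k$-sets, $k\ge2$. The design is **$r$-equireplicate** if every index lies in exactly $r$ blocks, so that $N=nr/k$. Write $\sigma_c^2$ for the covariance of two kernel values sharing $c$ arguments. In particular, $\sigma_k^2=\operatorname{Var}h$.

Miglioli and Awan [18] ask how large a deterministic design, and in particular a minimum-variance design, can be before the Gaussian approximation fails.

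### Previous results

**Dependency graphs.** Joining $i$ to $j$ when $A_i\cap A_j\neq\emptyset$ gives a dependency graph whose closed neighbourhoods have maximal size $q\le kr$. Following Chen and Shao [4] and Cai, Shao and Zhang [3], Janisch [13] recently proved the bound
$$d_K(S)\le Cq^2\sigma^{-3}\sum_i\mathbb E|Y_i-\mathbb EY_i|^3,$$
which is optimal in that generality. Using [3], Miglioli and Awan proved the rate $k^{5/2}r^{3/2}n^{-1/2}$ for equireplicate designs under a bounded standardized fourth moment. This gives normality when $k^5r^3=o(n)$. Janisch's bound gives the same range with third moments. For bounded kernels, Janson's cumulant criterion [14] gives normality without a rate when $k^3r\le n^{1-\varepsilon}$. None of these results is informative when the dependency graph is complete.

**Fixed or small order.** For fully degenerate statistics, de Jong's theorem [5] and its Berry–Esseen versions [6, 20] reduce normality to a fourth-moment computation. Their constants depend on $k$. The estimates of Fang, Luo and Shao [7] for local statistics depend polynomially on $k$. Shao, Xia and Zhang [21] obtain normality for a particular deterministic design of size $n^\alpha$, $\alpha<2$, with $k$ fixed.

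**Growing order.** Peng, Coleman and Mentch [19] treat complete and randomly sampled designs under the non-degeneracy condition $\sigma_k^2/(n\sigma_1^2)\to0$, or when $N=o(n/k)$.

**Read-$r$ families.** Gavinsky, Lovett, Saks and Srinivasan [8] proved a Chernoff bound that depends on $r$ but not on $k$. I know of no corresponding central limit theorem.

### New results

Throughout, $C$ denotes an absolute constant, and
$$\psi(x)=x\log(e+1/x),\qquad 
\Lambda=\begin{cases}1&\text{if the family is linear,}\\ 1+\log k&\text{otherwise.}\end{cases}$$

**Theorem 1 (Berry–Esseen).** *For every read-$r$ family with $|Y_i|\le B$,*
$$d_K(S)\le C\,\psi\!\left(\frac{rB\sqrt\Lambda}{\sigma}\right).$$

This is optimal up to the logarithms. Indeed, $r$ copies of each of $n$ independent signs give $d_K(S)\asymp n^{-1/2}=r/\sigma$.

As an illustration, take any random graph with independent edges, and give each vertex an arbitrary score in $[-1,1]$ determined by its incident edges. The family is read-2 and linear, although its dependency graph is complete. The total score therefore satisfies $d_K(S)\le C\log(e+\sigma)/\sigma$.

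**Theorem 2 (Lyapunov).** *For a read-$r$ family and $2<p<\infty$, let $L_p=r^{p-1}\sigma^{-p}\sum_i\mathbb E|Y_i|^p$.*

*(a) If $p\le4$, then $d_K(S)\le CL_p^{1/8}$, with no dependence on $k$.*

*(b) For every $p$, $d_K(S)\le C\psi\big((\Lambda^{p/2-1}L_p)^{1/(p+1)}\big)$.*

Now consider a sequence of $r$-equireplicate designs with $n\to\infty$, where $k$ and $r$ may depend on $n$. For $2<p\le\infty$, call the sequence **$p$-Gaussian** if, for every $K$, we have $d_K(U)\to0$ uniformly over all data distributions and kernels satisfying $0<\|h-\mu\|_p\le K\sigma_k<\infty$.

**Theorem 3 (the Gaussian range).**

*(a) For every $r$-equireplicate design and every bounded nonconstant kernel, $d_K(U)\le C\psi(\varepsilon)$, where*
$$\varepsilon^2=\Lambda\,\frac{kr}{n}\cdot\frac{\|h-\mu\|_\infty^2}{\sigma_k^2+k(r-1)\sigma_1^2}.$$

*(b) A sequence of equireplicate designs is $p$-Gaussian if and only if*
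$$r=o\big((n/k)^{1-2/p}\big),\tag{1}$$
*in each of the following cases:*

- *$2<p\le4$, for arbitrary designs;*
- *$4<p<\infty$, for linear designs or bounded $k$;*
- *$p=\infty$, for linear designs.*

*For all designs and all $p$, condition (1) with $k\log k$ in place of $k$ is sufficient.*

*(c) If $k$, the data distribution and $h\in L^2$ are fixed, and $\sigma_k>0$, then $r=o(n)$ implies $d_K(U)\to0$.*

Linear equireplicate designs have minimum variance for their size [15, §4.3], and every design with $k=2$ is linear. For these designs, the case $p=\infty$ says that uniform normality holds exactly when the blocks cover a vanishing fraction of the pairs of observations. The case $p=4$ proves the range $r=o(n^{1/2})$ that [18] suggested from simulations, and shows that it is sharp.

The last result provides a variance estimator that needs no knowledge of the degeneracy, an extension left open in [18]. Write $i\sim j$ if $A_i\cap A_j\ne\emptyset$, including $i=j$. Put
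$$\hat\sigma^2=\sum_{i\sim j}\big(h(X_{A_i})-U\big)\big(h(X_{A_j})-U\big),$$
where the sum is over ordered pairs.

**Theorem 4 (studentization).** *Consider any design in which each index lies in at most $r$ blocks. Suppose $|h-\mu|\le B$, and put $\sigma^2=N^2\operatorname{Var}U$ and $\rho=\sqrt k\,rB/\sigma$. Then*
$$\mathbb E|\hat\sigma^2/\sigma^2-1|\le3\rho+3\rho^2.$$
*If $\rho\to0$, then $N(U-\mu)/\hat\sigma\Rightarrow\mathcal N(0,1)$. For equireplicate designs with $B/\sigma_k$ bounded, this holds whenever $k^2r=o(n)$.*

**Limitations.** I do not know whether either logarithm in Theorem 1 is necessary. Theorem 2 gives sharp ranges, but its rates are not sharp; when $kr$ is small, [13] gives better rates.

### Method

We reveal the variables one at a time and follow the conditional variance of $S$. Section 3 shows that $S$ is nearly Gaussian if this variance fluctuates little. Section 4 contains the main new estimate, a bound on the sensitivity of the variance that is independent of $k$ and $N$. Its proof uses positivity: a larger sensitivity would allow an exponential tilt of the product measure to make the variance negative.

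## 2. Preliminaries

We work on the product space. Write $\|\cdot\|$ for the $L^2$ norm and $\bar F=F-\mathbb EF$. Put
$$I_w=\{i:w\in A_i\},\qquad S^w=\sum_{i\in I_w}Y_i.$$
Then $S-S^w$ does not depend on $X_w$.

Let $F=\sum_{T\subseteq[n]}F_T$ be the orthogonal Hoeffding decomposition, and let
$$P_iF=\mathbb E[F\mid X_{A_i}]-\mathbb EF=\sum_{\emptyset\ne T\subseteq A_i}F_T.$$
A nonempty $T$ lies in at most $r$ of the sets $A_i$. This gives the standard inequalities (see [17])
$$\sum_i\|P_iF\|^2\le r\operatorname{Var}F,\qquad \operatorname{Var}S\le r\sum_i\operatorname{Var}Y_i.\tag{2}$$
Both hold under every product measure.

We also use a perturbation bound. If $S=S'+S''$ and $\operatorname{Var}S''\le\theta^3\sigma^2$ with $\theta\le1/2$, then
$$\sigma/2\le \operatorname{sd}(S')\le2\sigma,\qquad d_K(S)\le d_K(S')+C\theta.\tag{3}$$
This follows from $|\operatorname{sd}(S')/\sigma-1|\le\theta^{3/2}$ and Chebyshev's inequality $\mathbb P(|S''-\mathbb ES''|>\theta\sigma)\le\theta$.

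Finally, $\psi$ is increasing, $\psi(x)\ge x$, and $\psi(\lambda x)\le\lambda\psi(x)$ for $\lambda\ge1$.

## 3. A martingale bound

Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_n$ be a filtration with $\mathcal F_0$ trivial, and let $S$ be bounded and $\mathcal F_n$-measurable. Define
$$M_m=\mathbb E[S\mid\mathcal F_m],\qquad V_m=\operatorname{Var}(S\mid\mathcal F_m),$$
$$\xi_m=M_m-M_{m-1},\qquad \eta_m=V_m-\mathbb E[V_m\mid\mathcal F_{m-1}].$$

**Proposition 5.** *Suppose that for all $m$, almost surely,*
$$|\xi_m|\le a,\qquad \big|\sqrt{V_m}-\sqrt{V_{m-1}}\big|\le a,\tag{H1}$$
$$\mathbb E\Big[\sum_{l>m}\eta_l^2\,\Big|\,\mathcal F_m\Big]\le a^2V_m.\tag{H2}$$
*Then $d_K(S)\le C\psi(a/\sigma)$.*

The proof evaluates the Gaussian distribution function at the current conditional mean and variance, as in Alòs's decomposition formula [1]. It closes with a self-bounding argument in the style of Bolthausen [2].

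*Proof.* Normalize so that $\mathbb ES=0$ and $\sigma=1$, and put $\delta=d_K(S)$. Let $b=\lambda a$, where $\lambda\ge2$ will be chosen at the end. Until then, constants do not depend on $\lambda$. Fix $z$ and set
$$s_m=\sqrt{V_m+b^2},\qquad u(x,y)=\Phi\big((z-x)/\sqrt y\big).$$
Then $u_y=\frac12u_{xx}$. If $Z,Z'$ are standard normals independent of each other and of $S$, then
$$\mathbb Eu(M_n,s_n^2)-u(M_0,s_0^2)=\mathbb P(S+bZ\le z)-\mathbb P(Z'+bZ\le z).\tag{4}$$

*Step 1: one increment.* Write $s=s_{m-1}$ and $\omega=(1+(M_{m-1}-z)^2/s^2)^{-1}$. By (H1), both $|\xi_m|$ and $|s_m-s|$ are at most $a\le s/2$. On the rectangle $|x-M_{m-1}|\le s/2$, $|\sqrt y-s|\le s/2$, the decay of the derivatives of $\Phi$ gives
$$|u_{xxx}|+|u_{xy}|+s|u_{yy}|\le C\omega s^{-3}.$$

Let $q_m=\mathbb E[\xi_m^2\mid\mathcal F_{m-1}]\le a^2$. By the law of total variance, $\zeta:=V_m-V_{m-1}$ equals $\eta_m-q_m$. Taylor's formula at $(M_{m-1},s^2)$ gives
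$$u(M_m,s_m^2)-u(M_{m-1},s^2)=u_x\xi_m+\tfrac12u_{xx}\xi_m^2+u_y\zeta+R,$$
where
$$|R|\le C\omega s^{-3}\big(|\xi_m|^3+|\xi_m\zeta|+\zeta^2/s\big)\le Ca\,\omega s^{-3}\big(\xi_m^2+\zeta^2/a^2\big).$$
The first three terms together have conditional mean $(\frac12u_{xx}-u_y)q_m=0$. Also,
$$\mathbb E[\zeta^2\mid\mathcal F_{m-1}]\le\mathbb E[\eta_m^2\mid\mathcal F_{m-1}]+a^2q_m.$$
So the conditional mean of the increment is at most $Ca\,\omega s^{-3}c_m$ in absolute value, where
$$c_m=\mathbb E[\xi_m^2+\eta_m^2/a^2\mid\mathcal F_{m-1}].$$
By (H2),
$$\mathbb E\Big[\sum_{l>m}c_l\,\Big|\,\mathcal F_m\Big]\le2V_m.\tag{5}$$

*Step 2: summing over boxes.* For $t\in\{b,2b,4b,\dots\}$ and $\ell\in\mathbb Z$, let
$$Q_{t,\ell}=\{(x,s):\ \ell t\le x-z<(\ell+1)t,\ \ t\le s<2t\}.$$
These boxes cover all possible values of $(M_m,s_m)$. On $Q_{t,\ell}$ we have $\omega s^{-3}\le Ct^{-3}(1+\ell^2)^{-1}$.

Let $\nu$ be the first $m$ with $(M_m,s_m)\in Q_{t,\ell}$, with $\nu=\infty$ if there is none. On $\{\nu<\infty\}$ we have $V_\nu\le4t^2$. Hence (5) gives
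$$\mathbb E\sum_m c_m\mathbf 1\{(M_{m-1},s_{m-1})\in Q_{t,\ell}\}\le8t^2\,\mathbb P(\nu<\infty).$$
On the same event, Chebyshev's inequality gives $\mathbb P(|S-M_\nu|\le4t\mid\mathcal F_\nu)\ge3/4$. When $|S-M_\nu|\le4t$, the sum $S$ lies in a fixed interval of length $9t$. Therefore
$$\mathbb P(\nu<\infty)\le C(\min(1,t)+\delta).$$
Summing over $\ell$ and $t$ bounds the absolute value of (4), uniformly in $z$, by
$$Ca\sum_t\big(\min(1,1/t)+\delta/t\big)\le C\psi(a)+C\delta/\lambda.\tag{6}$$

*Step 3: removing the smoothing.* Let $H(x)=\mathbb P(S\le x)-\Phi(x)$, so that (4) equals $\mathbb EH(z-bZ)$. For every $x_0$,
$$H\ge H(x_0)-2b\ \text{ on }[x_0,x_0+4b],\qquad H\le H(x_0)+2b\ \text{ on }[x_0-4b,x_0].$$
Let $|H(x_0)|$ approach $\delta$, and take $z=x_0\pm2b$ according to the sign of $H(x_0)$. Since $\mathbb P(|Z|\le2)>0.95$,
$$\sup_z|\mathbb EH(z-bZ)|\ge0.9\,\delta-2b.$$
With (6), this gives $0.9\,\delta\le C\psi(a)+C\delta/\lambda+2\lambda a$. Taking $\lambda$ to be a large absolute constant finishes the proof. ∎

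## 4. The key inequality and the general case of Theorem 1

**Proposition 6.** *For every read-$r$ family with $|Y_i|\le1$,*
$$\sum_w\operatorname{Var}\big(\operatorname{Var}(S\mid X_w)\big)\le56^2\,r^2\operatorname{Var}S.$$

The mechanism is that of Glaeser's inequality [9]: a nonnegative function with bounded second derivative has first derivative at most a constant times its square root. Here we bound only part of the second derivative, and treat the remaining part of the first derivative directly.

*Proof.* We use joint cumulants $\kappa$. They are symmetric and multilinear, and vanish if one argument is independent of the collection of the others. We have $\kappa(F_1,F_2,F_3)=\mathbb E\bar F_1\bar F_2\bar F_3$ and
$$\begin{aligned}\kappa(F_1,F_2,F_3,F_4)={}&\operatorname{Cov}(\bar F_1\bar F_2,\bar F_3\bar F_4)\\&-\operatorname{Cov}(F_1,F_3)\operatorname{Cov}(F_2,F_4)-\operatorname{Cov}(F_1,F_4)\operatorname{Cov}(F_2,F_3).\end{aligned}\tag{7}$$

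Steps 1 and 2 hold under any product measure, for any bounded $G=\sum_wg_w(X_w)$. Put
$$G_i=\sum_{w\in A_i}g_w,\qquad G_{ij}=\sum_{w\in A_i\cap A_j}g_w.$$
Let $\gamma,\gamma_i,\gamma_{ij}$ be the standard deviations of $G,G_i,G_{ij}$. The read-$r$ property gives
$$\sum_i\gamma_i^2\le r\gamma^2,\qquad\sum_j\gamma_{ij}^2\le r\gamma_i^2.\tag{8}$$

*Step 1: splitting the third cumulant.* Expand the identity $\kappa(g_w,S-S^w,S-S^w)=0$ and sum over $w$. This gives
$$\kappa(G,S,S)=2\mathcal O-\mathcal D,\tag{9}$$
where
$$\mathcal O=\sum_i\kappa(G_i,Y_i,S),\qquad \mathcal D=\sum_w\kappa(g_w,S^w,S^w)=\sum_{i,j}\kappa(G_{ij},Y_i,Y_j).$$
Since $\bar G_i\bar Y_i$ is a function of $X_{A_i}$ and $|\bar Y_i|\le2$,
$$|\kappa(G_i,Y_i,S)|=|\mathbb E[\bar G_i\bar Y_i\,P_iS]|\le2\gamma_i\|P_iS\|.$$
Cauchy–Schwarz, (2) and (8) now give
$$|\mathcal O|\le2r\gamma\operatorname{sd}(S).\tag{10}$$

*Step 2: a fourth-cumulant bound.* We claim that
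$$\Big|\sum_{i,j}\kappa(G_{ij},Y_i,Y_j,G)\Big|\le18r^2\gamma^2.\tag{11}$$
In the $(i,j)$ term we may replace $G$ by $G_i+G_j-G_{ij}$, because the difference is independent of the other three arguments. By symmetry in $i$ and $j$, it suffices to show
$$\sum_{i,j}|\kappa(G_{ij},Y_j,H,Y_i)|\le6r^2\gamma^2$$
for each of the two choices $H=G_i$ and $H=G_{ij}$.

For both choices, $\operatorname{Cov}(G_{ij},H)=\gamma_{ij}^2$ and $\operatorname{Cov}(Y_j,H)=\operatorname{Cov}(Y_j,G_{ij})$. So each of the last two terms in (7) is at most $\gamma_{ij}^2$ in absolute value. By (8), they contribute at most $2r^2\gamma^2$ in total.

For $H=G_{ij}$, the first term in (7) is at most $4\gamma_{ij}^2$ in absolute value. For $H=G_i$, it is at most $2\gamma_{ij}\|P_j(\bar G_i\bar Y_i)\|$, because $\bar G_{ij}\bar Y_j$ is a function of $X_{A_j}$. By (2) and (8),
$$\sum_j2\gamma_{ij}\|P_j(\bar G_i\bar Y_i)\|\le2\cdot\sqrt r\,\gamma_i\cdot\sqrt r\cdot2\gamma_i=4r\gamma_i^2.$$
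For either choice, the first terms therefore sum to at most $4r^2\gamma^2$. This proves (11).

*Step 3: tilting.* Under the original measure, define
$$\pi_w=\mathbb E\big[(S^w-\mathbb ES^w)^2\mid X_w\big]-\operatorname{Var}S^w.$$
Then $\mathbb E\pi_w=0$ and $|\pi_w|\le4r^2$. Choose $g_w=\pi_w/(50r^2)$, and put $\gamma_0^2=\sum_w\|g_w\|^2$.

For $0\le t\le1$, let $\mathbb P_t$ have density proportional to $e^{tG}$. This is a product measure. Its $w$-th factor has density $e^{tg_w}/\mathbb Ee^{tg_w}\le2$, since $|g_w|\le0.08$ and $\mathbb Ee^{tg_w}\ge1$. Hence $\operatorname{Var}_tG\le2\gamma_0^2$.

Keep $G$ fixed. Let $f(t)=\operatorname{Var}_tS$, and let $\mathcal O(t),\mathcal D(t)$ be the quantities of Step 1 computed under $\mathbb P_t$. Differentiating a joint cumulant in $t$ appends the argument $G$. Thus $f'=2\mathcal O-\mathcal D$ by (9), and $|\mathcal D'|\le36r^2\gamma_0^2$ by (11). Moreover,
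$$\mathcal D(0)=\sum_w\mathbb E[g_w\pi_w]=50r^2\gamma_0^2.$$
It follows that $\mathcal D(t)\ge14r^2\gamma_0^2$ on $[0,1]$. By (10),
$$f'\le4\sqrt2\,r\gamma_0\sqrt f-14r^2\gamma_0^2\le f-6r^2\gamma_0^2.$$
Integrating, and using that a variance is nonnegative, we get
$$0\le e^{-1}f(1)\le\sigma^2-6(1-e^{-1})r^2\gamma_0^2.$$
Hence $r^2\gamma_0^2\le\sigma^2$, which says that
$$\sum_w\|\pi_w\|^2\le50^2r^2\sigma^2.\tag{12}$$

*Step 4: conclusion.* Return to the original measure and to an arbitrary bounded $G=\sum_wg_w$. By (12),
$$|\mathcal D|=\Big|\sum_w\operatorname{Cov}(g_w,\pi_w)\Big|\le50r\sigma\gamma.$$
With (9) and (10), this gives $|\kappa(G,S,S)|\le54r\sigma\gamma$.

Take $g_w=\mathbb E[\bar S^2\mid X_w]$. Then $\kappa(G,S,S)=\gamma^2$, so $\sum_w\operatorname{Var}g_w\le54^2r^2\sigma^2$. Finally, $\operatorname{Var}(S\mid X_w)=g_w-m_w^2$ with $m_w=\mathbb E[\bar S\mid X_w]$. Since $|m_w|\le2r$ and $\sum_w\|m_w\|^2\le\sigma^2$, we have $\sum_w\mathbb Em_w^4\le4r^2\sigma^2$. The triangle inequality completes the proof. ∎

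### Proof of Theorem 1 with $\Lambda=1+\log k$

Scale so that $B=1$. Let $w_1,\dots,w_n$ be a uniformly random ordering of $[n]$, independent of the data. Let $\mathcal F_m$ be generated by $(w_l,X_{w_l})_{l\le m}$.

Given $\mathcal F_m$, the sum $S$ is again a read-$r$ sum in the unrevealed variables, with summands bounded by one and sets of size at most $k$. The remaining order is uniform. It therefore suffices to check (H1) at the first step and (H2) at $m=0$, for every such family.

Freezing one variable at any value changes $S$ by at most $2r$ pointwise. It therefore changes both the mean and the standard deviation by at most $2r$. This gives (H1) for any $a\ge2r$.

For (H2), consider step $m$, before which $u=n-m+1$ variables are unrevealed. Work conditionally on $\mathcal F_{m-1}$. Given $w_m=w$, the mean of $V_m$ is $V_{m-1}-e_w$, where
$$e_w=\operatorname{Var}(\mathbb E[S\mid X_w])\le4r^2.$$
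The average of $e_w$ over the unrevealed $w$ is $q_m=\mathbb E[\xi_m^2\mid\mathcal F_{m-1}]$. The law of total variance and Proposition 6 give
$$\begin{aligned}\mathbb E[\eta_m^2\mid\mathcal F_{m-1}]&\le\frac1u\sum_w\Big(\operatorname{Var}\big(\operatorname{Var}(S\mid X_w)\big)+e_w^2\Big)\\&\le56^2r^2\frac{V_{m-1}}u+4r^2q_m.\end{aligned}$$

Now $\sum_m\mathbb Eq_m=\sigma^2$. Also, $S_T=0$ for $|T|>k$, so
$$\mathbb EV_{m-1}=\sum_T\|S_T\|^2\,\mathbb P\big(T\cap\{w_m,\dots,w_n\}\ne\emptyset\big)\le\sigma^2\min(1,ku/n).$$
Since
$$\sum_{u=1}^n\min\Big(\frac1u,\frac kn\Big)\le\int_0^n\min\Big(\frac1x,\frac kn\Big)dx=1+\log k,$$
condition (H2) holds with $a=57r\sqrt{1+\log k}$. Apply Proposition 5. ∎

## 5. Estimates with no dependence on $k$

We now reveal the variables in their natural order. Write $\mathbb E_v$ and $\operatorname{Cov}_v$ for conditioning on $X_1,\dots,X_v$, and put $\Delta_v=\mathbb E_v-\mathbb E_{v-1}$. The predictable bracket
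$$\langle F,H\rangle=\sum_v\mathbb E_{v-1}[\Delta_vF\,\Delta_vH]$$
is a random positive semidefinite bilinear form.

The difference $\mathbb E_w\langle F,H\rangle-\operatorname{Cov}_w(F,H)$ is a function of $X_1,\dots,X_{w-1}$. Hence
$$\Delta_w\langle F,H\rangle=(1-\mathbb E_{w-1})\operatorname{Cov}_w(F,H).\tag{13}$$
In particular, $\eta_w=\Delta_w\langle S,S\rangle$ and $\Delta_w\langle S-S^w,S-S^w\rangle=0$. Therefore
$$\eta_w=2\alpha_w-\beta_w,\qquad \alpha_w=\sum_{i\in I_w}\Delta_w\langle Y_i,S\rangle,\qquad\beta_w=\sum_{i,j\in I_w}\Delta_w\langle Y_i,Y_j\rangle.\tag{14}$$

The following is a standard martingale paraproduct estimate.

**Lemma 7.** *If $|Y|\le1$ and $F\in L^2$, then $\operatorname{sd}\langle Y,F\rangle\le4\operatorname{sd}(F)$.*

*Proof.* Assume $\mathbb EF=0$, and put $y_w=\mathbb E_wY$ and $f_w=\mathbb E_wF$. By (13),
$$\Delta_w\langle Y,F\rangle=\Delta_w(YF)-(1-\mathbb E_{w-1})(y_w\Delta_wF)-f_{w-1}\Delta_wY.$$
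In the norm $(\sum_w\|\cdot\|^2)^{1/2}$, each of the first two sequences has size at most $\|F\|$.

For the third, put $f_u^*=\max_{l\le u}f_l^2$. Since $\mathbb E_u\sum_{w>u}(\Delta_wY)^2\le1$, Doob's inequality gives
$$\mathbb E\sum_wf_{w-1}^2(\Delta_wY)^2\le\mathbb E\sum_{u\ge1}(f_u^*-f_{u-1}^*)\sum_{w>u}(\Delta_wY)^2\le\mathbb Ef_n^*\le4\|F\|^2.$$
The triangle inequality completes the proof. ∎

Suppose $|Y_i|\le B$. Since $\Delta_vY_i=0$ for $v\notin A_i$, we have $\langle Y_i,S\rangle=\langle Y_i,\sum_{v\in A_i}\Delta_vS\rangle$. By Cauchy–Schwarz and Lemma 7,
$$\sum_w\|\alpha_w\|^2\le r\sum_i\operatorname{Var}\langle Y_i,S\rangle\le16rB^2\sum_i\sum_{v\in A_i}\|\Delta_vS\|^2\le16r^2B^2\sigma^2.\tag{15}$$

### Proof of Theorem 1 for linear families

Scale so that $B=1$. For distinct $i,j\in I_w$, the sets $A_i$ and $A_j$ meet only in $w$, so $\operatorname{Cov}_w(Y_i,Y_j)=0$. Thus
$$\beta_w=\sum_{i\in I_w}\Delta_w\langle Y_i,Y_i\rangle.$$

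Write $\bar Y_i=H_i+R_i$, where $H_i$ is the sum of the first-order Hoeffding components of $Y_i$. Then
$$\langle Y_i,Y_i\rangle=\langle H_i,H_i\rangle+\langle Y_i,R_i\rangle+\langle H_i,R_i\rangle.$$
The first term is the constant $\|H_i\|^2\le1$. The second has standard deviation at most $4\|R_i\|$ by Lemma 7. The square of the third is at most $\langle R_i,R_i\rangle$, whose mean is $\|R_i\|^2$. Hence $\operatorname{sd}\langle Y_i,Y_i\rangle\le5\|R_i\|$.

By linearity, every set $T$ with $|T|\ge2$ lies in at most one $A_i$. It follows that $\sum_i\|R_i\|^2\le\sigma^2$, and so $\sum_w\|\beta_w\|^2\le25r\sigma^2$. With (14) and (15),
$$\sum_w\|\eta_w\|^2\le(13r)^2\sigma^2.$$
Conditioning on $X_1,\dots,X_m$ leaves a linear read-$r$ family, so (H2) holds with $a=13r$. Condition (H1) holds as before. Apply Proposition 5. ∎

### Proof of Theorem 2

We first bound $\beta_w$ for an arbitrary read-$r$ family with $|Y_i|\le B$. The matrix $\Gamma_{ij}=\langle Y_i,Y_j\rangle$ is positive semidefinite. For each $v$, at most $r$ of the variables $\Delta_vY_i$ are nonzero. So, pointwise,
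$$x^{\mathsf T}\Gamma x\le r\sum_jx_j^2\Gamma_{jj}\qquad\text{for all }x\in\mathbb R^N.$$
Fix $i$ and take $x_j=\Gamma_{ij}\mathbf 1\{\Gamma_{jj}\le\Gamma_{ii}\}$. Then
$$|x|^2=(\Gamma x)_i\le\sqrt{\Gamma_{ii}}\sqrt{x^{\mathsf T}\Gamma x}\le\sqrt r\,\Gamma_{ii}|x|,$$
so $|x|^2\le r\Gamma_{ii}^2$. Summing over $i$ and using symmetry gives $\sum_{i,j}\Gamma_{ij}^2\le2r\sum_i\Gamma_{ii}^2$.

Next, with $q_v=\mathbb E_{v-1}(\Delta_vY_i)^2$,
$$\mathbb E\Gamma_{ii}^2\le2\,\mathbb E\sum_vq_v\,\mathbb E_{v-1}\sum_{u\ge v}q_u\le2\,\mathbb E\sum_vq_v\,\mathbb E_{v-1}Y_i^2=2\,\mathbb E[\Gamma_{ii}Y_i^2].$$
Cauchy–Schwarz then gives $\mathbb E\Gamma_{ii}^2\le4\mathbb EY_i^4$. Consequently
$$\sum_w\|\beta_w\|^2\le r^2\sum_{i,j}\mathbb E\Gamma_{ij}^2\le8r^3\sum_i\mathbb EY_i^4.\tag{16}$$

The martingale inequality of Heyde and Brown [11] (see also [10]) states that
$$d_K(S)\le C\Big(\sigma^{-4}\sum_v\mathbb E(\Delta_vS)^4+\sigma^{-4}\operatorname{Var}\langle S,S\rangle\Big)^{1/5}.$$
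Here $|\Delta_vS|\le2rB$ and $\operatorname{Var}\langle S,S\rangle=\sum_w\|\eta_w\|^2$. So (14)–(16) give
$$d_K(S)\le C\Big(\frac{r^2B^2}{\sigma^2}+\frac{r^3}{\sigma^4}\sum_i\mathbb EY_i^4\Big)^{1/5}.\tag{17}$$

Now drop boundedness. Put $S'=\sum_iY_i\mathbf 1\{|Y_i|\le B\}$ with $B=\tau\sigma/r$. By (2),
$$\operatorname{Var}(S-S')\le rB^{2-p}\sum_i\mathbb E|Y_i|^p=\tau^{2-p}L_p\,\sigma^2.$$

For (a), take $\theta=L_p^{1/8}$ and $\tau=L_p^{5/16}$. We may assume $\theta\le1/2$. Since $p\le4$, we have $\tau^{2-p}L_p\le\theta^3$ and
$$r^3\sum_i\mathbb E\big[Y_i^4\mathbf 1\{|Y_i|\le B\}\big]\le\tau^{4-p}L_p\sigma^4\le L_p\sigma^4.$$
Applying (17) to $S'$ and then (3) gives $d_K(S)\le C(\tau^2+L_p)^{1/5}+C\theta\le C\theta$.

For (b), take $\theta=(\Lambda^{p/2-1}L_p)^{1/(p+1)}$ and $\tau=\theta/\sqrt\Lambda$. Again we may assume $\theta\le1/2$. Then $\tau^{2-p}L_p=\theta^3$. Applying Theorem 1 to $S'$ and then (3) gives $d_K(S)\le C\psi(\theta)$. ∎

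## 6. Proof of Theorem 3

Put $Y_i=h(X_{A_i})-\mu$, so that $S=N(U-\mu)$. Hoeffding's inequality $\sigma_c^2\ge c\sigma_1^2$ [12] and the identity $\sum_{j\ne i}|A_i\cap A_j|=k(r-1)$ give
$$\sigma^2\ge N\big(\sigma_k^2+k(r-1)\sigma_1^2\big),\tag{18}$$
with equality for linear designs.

### Part (a) and sufficiency in (b)

Since $r^2/N=kr/n$, part (a) follows from Theorem 1 and (18). It gives all the sufficiency statements for $p=\infty$.

For $p<\infty$ and $\|h-\mu\|_p\le K\sigma_k$, inequality (18) gives
$$L_p\le K^p\Big(\frac{r}{(n/k)^{1-2/p}}\Big)^{p/2},\qquad \Lambda^{p/2-1}L_p\le K^p\Big(\frac{r}{(n/(k\Lambda))^{1-2/p}}\Big)^{p/2}.$$
Theorem 2 gives the remaining sufficiency statements.

### Necessity for $p<\infty$

Suppose that $r\ge c(n/k)^{1-2/p}$ along a subsequence, for some $c>0$. Let $X_v=(\epsilon_v,\zeta_v)$, where $\epsilon_v$ is a uniform sign and $\zeta_v$ is an independent Bernoulli$(1/n)$ variable. Take
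$$h=\prod_{v=1}^k\epsilon_v+(n/k)^{1/p}\sum_{v=1}^k(\zeta_v-1/n).$$
Then $\mu=0$ and $\sigma_k\ge1$. The $p$-th moment of a Binomial$(k,1/n)$ variable is at most
$$\sum_{j\ge1}j^p\frac{(k/n)^j}{j!}\le\frac kn\sum_{j\ge1}\frac{j^p}{j!}.$$
So $\|h\|_p$ is bounded in terms of $p$ alone.

Now $S=S_1+S_2$ with independent terms. Because the blocks are distinct, $\operatorname{Var}S_1=N$. The second term is
$$S_2=r(n/k)^{1/p}\Big(\sum_{v=1}^n\zeta_v-1\Big),$$
and $\operatorname{Var}S_2\ge cN/2$.

Along a further subsequence, $S/\sigma$ therefore converges in law to $W+\lambda(\Pi-1)$. Here $\lambda>0$, and $\Pi$ is Poisson$(1)$ and independent of $W$. By Cramér's theorem, independent summands of a Gaussian variable are Gaussian. So this limit is not Gaussian.

### Necessity for $p=\infty$ and linear designs

Suppose that $kr\ge cn$ along a subsequence, or equivalently $N\le r^2/c$. Let the data be uniform signs $\epsilon_v$.

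If $r=1$ infinitely often, take $h=\prod_v\epsilon_v$. Then $S$ is a sum of at most $1/c$ independent signs, and $d_K(S)$ stays away from zero.

Otherwise we may assume $r\ge2$. Each block meets $k(r-1)$ other blocks, so $nr/k>k(r-1)$. This gives $k^2\le2n$. Take
$$h=\cos\Big(\theta\sum_{v=1}^k\epsilon_v\Big)=\operatorname{Re}\prod_{v=1}^k(\cos\theta+\mathrm i\epsilon_v\sin\theta),\qquad\theta=k^{-1/2}.$$
We have $\cos^k\theta\ge1/2$ and $1/k\le\tan^2\theta\le2/k$. Each product $\epsilon_u\epsilon_v$ has coefficient $-\cos^k\theta\tan^2\theta$ in $h$. Hence
$$\sigma_k^2\ge\binom k2\frac1{4k^2}\ge\frac1{16},\qquad \|h-\mu\|_\infty\le8\sigma_k.$$
Since $h$ is even, $\sigma_1=0$. Equality in (18) gives $\sigma^2\le N\le r^2/c$.

Fix a large $t$, and let $\mathbb Q$ make the signs i.i.d. with mean $m=t/\sqrt n$. Then
$$\mathbb E_{\mathbb Q}h=\cos^k\theta\,\operatorname{Re}(1+\mathrm im\tan\theta)^k.$$
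Since $k^2m^2\tan^2\theta\le2kt^2/n\to0$, for large $n$ we get
$$\mu-\mathbb E_{\mathbb Q}h=(1+o(1))\cos^k\theta\binom k2m^2\tan^2\theta\ge\frac{km^2}{10}.$$
Thus $\mathbb E_{\mathbb Q}S\le-rt^2/10$.

The coefficient of $\epsilon_1$ in $\mathbb E_{\mathbb Q}[h\mid\epsilon_1]$ has absolute value
$$\sin\theta\,\big|\operatorname{Im}(\cos\theta+\mathrm im\sin\theta)^{k-1}\big|\le km\sin^2\theta\le m.$$
Here we used $|\operatorname{Im}z^j|\le j|\operatorname{Im}z|$ for $|z|\le1$. Equality in (18), now under $\mathbb Q$, gives
$$\operatorname{Var}_{\mathbb Q}S\le N+Nkrm^2\le r^2(1/c+t^2).$$

Let $E=\{S\le-rt^2/20\}$. If $t$ is large in terms of $c$, Chebyshev's inequality gives $\mathbb Q(E)\ge1/2$. By Cauchy–Schwarz,
$$\mathbb Q(E)^2\le\mathbb P(E)\,\mathbb E\Big(\frac{d\mathbb Q}{d\mathbb P}\Big)^2=\mathbb P(E)(1+m^2)^n\le\mathbb P(E)e^{t^2}.$$
Therefore
$$d_K(S)\ge\mathbb P(E)-\Phi\Big(-\frac{rt^2}{20\sigma}\Big)\ge\tfrac14e^{-t^2}-e^{-ct^4/800}.$$
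For large fixed $t$, this is a positive constant independent of $n$.

### Part (c)

Write $h-\mu=\sum_{\emptyset\ne T\subseteq[k]}h_{|T|}(X_T)$, where the $h_c$ are the symmetric, fully degenerate Hoeffding kernels. Let $d(T)$ be the number of blocks containing $T$. By orthogonality,
$$\sigma^2=\sum_{c=1}^k\|h_c\|^2\sum_{T\subseteq[n],\,|T|=c}d(T)^2.$$

Fix $\theta\le1/2$. Truncate each $h_c$ and project it back onto the fully degenerate kernels. This gives bounded kernels $h_c'$ with $\|h_c-h'_c\|^2\le\theta^3\|h_c\|^2$. By the displayed formula, the resulting sum $S'$ satisfies $\operatorname{Var}(S-S')\le\theta^3\sigma^2$ for every design.

The summands of $S'$ are bounded independently of $n$, and $r/\sigma\le\sqrt{kr/n}/\sigma_k\to0$. Theorem 1 and (3) give $\limsup d_K(S)\le C\theta$. Let $\theta\to0$. ∎

## 7. Proof of Theorem 4

Again let $Y_i=h(X_{A_i})-\mu$. All covariances $\mathbb EY_iY_j$ are nonnegative. Put
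$$T_i=\sum_{j\sim i}Y_j,\qquad q_i=\#\{j:j\sim i\}\le kr,\qquad\tilde\sigma^2=\sum_iY_iT_i.$$
Then $\mathbb E\tilde\sigma^2=\sigma^2$. Nonnegativity of the covariances gives
$$\sum_i\mathbb ET_i^2\le kr\sigma^2,\qquad\sum_w\mathbb E(S^w)^2\le k\sigma^2,\qquad\Big\|\sum_iq_iY_i\Big\|\le kr\sigma.\tag{19}$$

A product $Y_iY_j$ depends on $X_w$ only if $i\in I_w$ or $j\in I_w$. Hence
$$\Delta_w\tilde\sigma^2=2\sum_{i\in I_w}\Delta_w(Y_iT_i)-\Delta_w\big[(S^w)^2\big].$$
Using $|Y_i|\le B$, $|S^w|\le rB$ and (19),
$$\operatorname{sd}(\tilde\sigma^2)\le2\Big(rB^2\sum_i\mathbb ET_i^2\Big)^{1/2}+\Big(r^2B^2\sum_w\mathbb E(S^w)^2\Big)^{1/2}\le3\rho\sigma^2.$$

Next,
$$\hat\sigma^2-\tilde\sigma^2=-\frac{2S}{N}\sum_iq_iY_i+\frac{S^2}{N^2}\sum_iq_i.$$
By (19), $\mathbb E|\hat\sigma^2-\tilde\sigma^2|\le3kr\sigma^2/N$. By (2), $\sigma^2\le rNB^2$, so $kr/N\le\rho^2$. This proves the stated inequality.

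Finally, $\Lambda\le k$, so Theorem 1 gives $d_K(S)\le C\psi(\rho)$. If $\rho\to0$, then $\hat\sigma^2/\sigma^2\to1$ in probability, and Slutsky's lemma gives the limit. For equireplicate designs, (18) gives $\rho^2\le(k^2r/n)B^2/\sigma_k^2$. ∎
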